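# A short proof of approximate continuity and the support theorem for reflected stochastic differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the two main theorems of Ren and Wu on normally reflected diffusions: approximate continuity, and the description of the support in Hölder norm. Both follow from one stability result for small perturbations of the driving path whose drift is radial. A change of variables removes such a drift exactly, so it never has to be estimated. The domain need only satisfy Saisho's conditions (A) and (B). We use no Wong–Zakai theorem, no small ball asymptotics and no rough path theory.

## 1. Introduction

The theorem of Stroock and Varadhan [18] identifies the support of a diffusion with the closure of the paths obtained on replacing the Brownian motion by a deterministic control. One inclusion is traditionally derived from a Wong–Zakai theorem. The other comes from approximate continuity: the diffusion is close to the controlled path when the noise is conditioned to be close to the control. Versions in Hölder norm are due to Ben Arous, Gradinaru and Ledoux [5] and to Millet and Sanz-Solé [12].

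For reflected diffusions, Doss and Priouret [7] treated smooth domains and Ren and Xu [14] convex ones. In the nonsmooth domains of Lions and Sznitman [11] and Saisho [15], Wong–Zakai theorems were established by Evans and Stroock [8], Aida and Sasaki [3], Zhang [20] and Aida [1]. Ren and Wu then proved two results in this setting.

- Approximate continuity holds in the uniform norm at smooth controls, under their conditions (H₁)–(H₂) [13, Theorem 2.1]. Their proof uses small ball asymptotics and conditional estimates for iterated integrals.
- The support theorem holds in every Hölder norm of exponent less than $1/2$, under their conditions (A)–(D) [13, Theorem 3.1]. Their proof takes one inclusion from [20] and obtains the other from a long expansion along adapted interpolations.

The closest later work is that of Aida [2, Theorem 6.9], who proved the support theorem under (A) and (B) alone. He combines a theory of rough differential equations with path-dependent terms and the Wong–Zakai theorems of [1, 3].

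Here we prove both results of [13] under (A) and (B), with approximate continuity in Hölder norm and at every Cameron–Martin control. The contribution is the proof, which rests on one observation. Brownian motion conditioned to stay in a ball is a small process $u$ whose drift is large but parallel to $u$. The same is true of the difference between a Brownian motion and its exponential moving average. If the driving path is perturbed by such a process, moving the solution along the flow of $-\sigma(\cdot)u$ cancels the drift. What remains is the usual uniqueness argument for reflected equations. The first example gives approximate continuity, and the second gives the other inclusion.

The ingredients are classical. The change of variables is that of Doss [6] and Sussmann [19], used here without a commutativity assumption. Rotational invariance already underlies the conditional estimates of Lévy's area in [18] and [9]. Gaussian correlation inequalities have been used under this kind of conditioning in [16], [5] and [9]. Lemma 2.1, and the use of Gronwall's argument against the variation of the reflection term, go back to Saisho [15]. The moving average is the familiar Ornstein–Uhlenbeck approximation of white noise.

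We now fix the setting. Let $D\subset\mathbb R^d$ be a domain. A unit vector $\nu$ belongs to $\mathcal N_{z,r}$, for $z\in\partial D$ and $r>0$, if the open ball $B(z-r\nu,r)$ does not meet $D$. Put $\mathcal N_z=\bigcup_{r>0}\mathcal N_{z,r}$. A pair of continuous paths $(U,k)$ solves the *Skorohod problem* for a continuous path $L$ if $U=L+k$ stays in $\bar D$, $k$ has locally bounded variation, and
$$
k_t=\int_0^t\nu_s\,d|k|_s,\qquad U_s\in\partial D\ \text{ and }\ \nu_s\in\mathcal N_{U_s}\quad d|k|\text{-a.e.}
$$
Here $|k|_t$ is the variation on $[0,t]$, and $|k|^s_t=|k|_t-|k|_s$.

Fix $x\in\bar D$, $\sigma\in\mathcal C_b^2(\mathbb R^d;\mathbb R^d\otimes\mathbb R^{d_1})$ with columns $\sigma_j$, and $b\in\mathcal C^1_b(\mathbb R^d;\mathbb R^d)$. Given a continuous semimartingale $\xi$ in $\mathbb R^{d_1}$, an adapted pair $(U,k)$ is a *solution driven by* $\xi$ if it solves the Skorohod problem for
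$$
x+\int_0^t\sigma(U_s)\circ d\xi_s+\int_0^tb(U_s)\,ds. \tag{1.1}
$$
Let $w$ be the canonical Brownian motion under Wiener measure $\mathbf P$. Let $\mathcal H$ consist of the locally absolutely continuous $h:[0,\infty)\to\mathbb R^{d_1}$ with $h_0=0$ and $\dot h\in L^2_{\rm loc}$. We write $(X,K)$ for the solution driven by $w$ and $(Z(h),\psi(h))$ for the solution driven by $h\in\mathcal H$.

For a path $f$ and $\alpha\in[0,\frac12)$, set
$$
\|f\|_T=\sup_{t\le T}|f_t|,\qquad [f]_{T,\alpha}=\sup_{s<t\le T}\frac{|f_t-f_s|}{(t-s)^\alpha},\qquad \|f\|_{T,\alpha}=\|f\|_T+[f]_{T,\alpha},
$$
and let $\|f\|_{[s,t]}$ be the oscillation of $f$ on $[s,t]$. The space $\mathbb W^d_\alpha$ of continuous, locally $\alpha$-Hölder paths carries the seminorms $\|\cdot\|_{T,\alpha}$, $T>0$. We shall use the elementary inequality
$$
[f]_{T,\alpha}\le(2\|f\|_T)^{1-\alpha/\gamma}\,[f]_{T,\gamma}^{\alpha/\gamma},\qquad 0\le\alpha<\gamma. \tag{1.2}
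$$

Section 2 contains the stability result and approximate continuity, and Section 3 the support theorem. The letter $C$ stands for deterministic constants that may change from line to line and never depend on $n$ or $\delta$.

## 2. Approximate continuity

Our only assumptions on $D$ are the following two conditions of Saisho.

**(A)** For some $r_0>0$, $\mathcal N_z=\mathcal N_{z,r_0}\neq\varnothing$ at every $z\in\partial D$.

**(B)** For some $\delta_0>0$ and $\kappa\ge1$, each $z\in\partial D$ admits a unit vector $e_z$ such that $\langle e_z,\nu\rangle\ge1/\kappa$ whenever $\nu\in\mathcal N_y$ and $y\in B(z,\delta_0)\cap\partial D$.

With $c_0=1/(2r_0)$, the identity $\mathcal N_z=\mathcal N_{z,r_0}$ is equivalent to
$$
\langle z-y,\nu\rangle\le c_0|z-y|^2,\qquad z\in\partial D,\ y\in\bar D,\ \nu\in\mathcal N_z. \tag{2.1}
$$

Under (A) and (B), the solution $(X,K)$ exists and is unique [15, Theorem 5.1]. So does the solution driven by any continuous path of bounded variation [3, Proposition 4.1]. The latter is the limit of the Euler–Peano scheme, so $(Z(h)_t,\psi(h)_t)$ is a Borel function of $h|_{[0,t]}$. These are the only facts about reflected equations that we quote.

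**Remark 2.1.** Both settings of [13] are covered. Its Theorem 3.1 assumes (A) and (B) explicitly. Its condition (H₁) is (2.1), which gives (A); as in [13], where Saisho's existence theorem is invoked, $\mathcal N_z$ is understood to be nonempty. Its condition (H₂) provides $\varphi\in\mathcal C^3_b$ and $c>0$ with $\langle D\varphi(z),\nu\rangle\ge c$ for all $\nu\in\mathcal N_z$. Since $D\varphi$ is bounded and Lipschitz, (B) follows with $e_z=D\varphi(z)/|D\varphi(z)|$.

We begin with two deterministic lemmas.

**Lemma 2.1.** *There are $\rho,C>0$ such that, if $(U,k)$ solves the Skorohod problem for $L$ and $\|U\|_{[s,t]}\le\rho$, then*
$$
\|U\|_{[s,t]}+|k|^s_t\le C\|L\|_{[s,t]}.
$$

*Proof.* Take $\rho=\min\{\delta_0/2,\,1/(8\kappa c_0)\}$, and write $p=\|U\|_{[s,t]}$ and $\lambda=\|L\|_{[s,t]}$. If $U$ avoids $\partial D$ during $[s,t]$, then $k$ is constant there and we are done. Otherwise $U$ stays in $B(z,\delta_0)$ for some $z\in\partial D$, and (B) gives
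$$
|k|^s_t\le\kappa\langle e_z,k_t-k_s\rangle\le\kappa(p+\lambda). \tag{2.2}
$$
For $s\le s'\le t'\le t$, (2.1) gives
$$
|k_{t'}-k_{s'}|^2=2\int_{s'}^{t'}\big\langle (U_r-U_{s'})-(L_r-L_{s'}),dk_r\big\rangle\le2(c_0p^2+\lambda)|k|^s_t .
$$
Since $4\kappa c_0p\le\frac12$, it follows that
$$
p^2\le2\lambda^2+2\|k\|_{[s,t]}^2\le2\lambda^2+\big(\tfrac12p+4\kappa\lambda\big)(p+\lambda).
$$
Hence $p\le C\lambda$, and (2.2) completes the proof. ∎

For $u\in\mathbb R^{d_1}$ and $y\in\mathbb R^d$, let $\Phi(u,y)$ be the value at time one of the solution of $\dot z=-\sigma(z)u$, $z_0=y$. Write $\partial_j=\partial/\partial u^j$.

**Lemma 2.2.** *The map $\Phi$ is $\mathcal C^2$ and satisfies*
$$
D_u\Phi(u,y)\,\beta+D_y\Phi(u,y)\,\sigma(y)\beta=0\qquad\text{for all }\beta\in\mathbb Ru. \tag{2.3}
$$
*Uniformly in $y\in\mathbb R^d$ and $|u|\le1$, up to errors $O(|u|)$,*
$$
\begin{gathered}
\Phi\simeq y,\qquad D_y\Phi\simeq\mathrm{Id},\qquad D_y^2\Phi\simeq0,\\
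\partial_j\Phi\simeq-\sigma_j(y),\qquad D_y\partial_j\Phi\simeq-D\sigma_j(y),\qquad \partial_j^2\Phi\simeq(D\sigma_j\,\sigma_j)(y).
\end{gathered} \tag{2.4}
$$

*Proof.* The vector field is $\mathcal C^2$ in $(u,z)$, with bounded derivatives for $|u|\le1$. So $\Phi$ is $\mathcal C^2$, and by Gronwall's lemma its first and second derivatives are bounded for $|u|\le1$.

The solution at time $r$ is $\Phi(ru,y)$. The flow property therefore gives $\Phi\big((1+r)u,\Phi(-ru,y)\big)=\Phi(u,y)$. Differentiating at $r=0$ proves (2.3).

For (2.4), differentiate
$$
\Phi(u,y)=y-\int_0^1\sigma(\Phi(ru,y))\,u\,dr .
$$
Every term in which the last factor $u$ is not differentiated is $O(|u|)$. This gives the first line of (2.4), together with
$$
\begin{gathered}
\partial_j\Phi\simeq-\int_0^1\sigma_j(\Phi)\,dr,\qquad D_y\partial_j\Phi\simeq-\int_0^1D\sigma_j(\Phi)D_y\Phi\,dr,\\
\partial_j^2\Phi\simeq-2\int_0^1r\,D\sigma_j(\Phi)\,\partial_j\Phi\,dr,
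\end{gathered}
$$
where $\Phi$ and its derivatives under the integrals are evaluated at $(ru,y)$. As $\sigma$ and $D\sigma$ are Lipschitz, the three remaining estimates follow in turn. ∎

The next proposition is the core of the paper. The probability space in it may depend on $n$. Random variables $R_n$ are called *bounded in probability* if $\limsup_n\mathbf Q_n(|R_n|>M)\to0$ as $M\to\infty$.

**Proposition 2.1.** *Fix $T>0$, $h\in\mathcal H$ and $a,c\in\mathbb R$. For each $n$, let $B^n$ be a Brownian motion in $\mathbb R^{d_1}$ on a filtered space with probability $\mathbf Q_n$, and let*
$$
u^n_t=cB^n_t+\int_0^t\beta^n_s\,ds,\qquad t\le T,
$$
*with $\beta^n$ progressively measurable and almost surely integrable. Assume that:*

1. *$\beta^n_t\in\mathbb Ru^n_t$ for almost every $t$, almost surely;*
2. *$\|u^n\|_T\to0$ in probability, and $[u^n]_{T,\gamma}$ is bounded in probability for each $\gamma<\frac12$.*

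*Let $(U^n,k^n)$ and $(Y^n,l^n)$ be solutions driven by $aB^n+h+u^n$ and by $aB^n+h$, respectively. Then, for every $\alpha\in[0,\frac12)$,*
$$
\|U^n-Y^n\|_{T,\alpha}+\|k^n-l^n\|_{T,\alpha}\to0\quad\text{in probability.}
$$

*Proof.* Choose $\delta=\delta_n\in(0,1]$ tending to zero with $\mathbf Q_n(\|u^n\|_T\ge\delta_n)\to0$. We drop the index $n$ and stop all processes at $\tau=T\wedge\inf\{t:|u_t|\ge\delta\}$. Since $\mathbf Q_n(\tau<T)\to0$, it suffices to treat the stopped processes. All differentials below are taken on $[0,\tau]$, and $O(\delta)$ denotes a progressively measurable process bounded by $C\delta$. Put
$$
q=\tfrac12\sum_jD\sigma_j\,\sigma_j,\qquad f_t=b+a^2q+\sigma\dot h_t,\qquad m_t=1+|\dot h_t|.
$$
Both the supremum and the Lipschitz constant of $f_t$ are at most $Cm_t$.

*Step 1: removing the drift.* In Itô form the two equations are
$$
\begin{aligned}
dY&=a\sigma(Y)\,dB+f_t(Y)\,dt+dl,\\
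dU&=(a+c)\sigma(U)\,dB+\big[b+(a+c)^2q+\sigma\dot h+\sigma\beta\big](U)\,dt+dk.
\end{aligned}
$$
Let $V_t=\Phi(u_t,U_t)$, so that $V_0=x$ and $V=U+O(\delta)$. By Itô's formula,
$$
\begin{aligned}
dV={}&D_y\Phi\,dU+D_u\Phi\,du\\
&+\tfrac12\sum_j\Big[(a+c)^2D_y^2\Phi(\sigma_j,\sigma_j)+2c(a+c)(D_y\partial_j\Phi)\sigma_j+c^2\partial_j^2\Phi\Big]dt .
\end{aligned}
$$
The two terms containing $\beta$ cancel exactly, by assumption 1 and (2.3). Insert (2.4) in the others. The coefficient of $\sigma(U)\,dB$ is $(a+c)-c=a$, and that of $q(U)\,dt$ is $(a+c)^2-2c(a+c)+c^2=a^2$. Thus
$$
dV=\big(a\sigma(U)+O(\delta)\big)dB+\big(f_t(U)+O(\delta)m_t\big)dt+\big(\mathrm{Id}+O(\delta)\big)dk. \tag{2.5}
$$

*Step 2: Hölder bounds.* Fix $\gamma\in(\alpha,\frac12)$. Let $N$ be the sum of the $dB$ and $dt$ integrals in (2.5). The Burkholder–Davis–Gundy and Cauchy–Schwarz inequalities give $\mathbf E|N_t-N_s|^p\le C_p|t-s|^{p/2}$ for all $p\ge2$. By Kolmogorov's criterion and assumption 2,
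$$
H:=1+[u]_{T,\gamma}+[N]_{T,\gamma}
$$
is bounded in probability.

By (2.5), the pair $(U,k)$ solves the Skorohod problem for
$$
L=U-k=x+N+(U-V)+\int_0^\cdot O(\delta)\,dk .
$$
For $|u|\le\delta$, (2.4) shows that $y-\Phi(u,y)$ is $C$-Lipschitz in $u$ and $C\delta$-Lipschitz in $y$. Therefore
$$
\|L\|_{[s,t]}\le CH(t-s)^\gamma+C\delta\big(\|U\|_{[s,t]}+|k|^s_t\big).
$$
We substitute this into Lemma 2.1. For large $n$ the last term can be absorbed, which leaves
$$
\|U\|_{[s,t]}+|k|^s_t\le C_1H(t-s)^\gamma\qquad\text{provided }\|U\|_{[s,t]}\le\rho. \tag{2.6}
$$

Define $\eta$ by $C_1H\eta^\gamma=\rho/2$. The proviso holds whenever $t-s\le\eta$. Indeed, otherwise continuity would give $t'\in(s,t)$ with $\|U\|_{[s,t']}=\rho$, contradicting (2.6) on $[s,t']$. Cutting an arbitrary interval into at most $1+T/\eta$ pieces of length at most $\eta$, we obtain
$$
\|U\|_{[s,t]}+|k|^s_t\le(1+T/\eta)\,C_1H\,(t-s)^\gamma,\qquad s\le t\le T.
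$$
Hence $[U]_{T,\gamma}$, $[k]_{T,\gamma}$ and $|k|_T$ are bounded in probability. The same argument with $u=0$ applies to $(Y,l)$.

*Step 3: comparison.* Let
$$
\Delta=V-Y=U-Y+O(\delta),\qquad A_t=|k|_t+|l|_t+\int_0^{t\wedge\tau}m_s\,ds .
$$
Subtracting the equation for $Y$ from (2.5) gives
$$
\begin{aligned}
d\Delta={}&\big(a\sigma(U)-a\sigma(Y)+O(\delta)\big)dB+\big(f_t(U)-f_t(Y)+O(\delta)m_t\big)dt\\
&+\big(\mathrm{Id}+O(\delta)\big)dk-dl .
\end{aligned} \tag{2.7}
$$
By (2.1),
$$
\big\langle\Delta,(\mathrm{Id}+O(\delta))\,dk\big\rangle\le\big(c_0|U-Y|^2+C\delta+C\delta|\Delta|\big)\,d|k|\le C(|\Delta|^2+\delta)\,d|k| .
$$
In the same way, $-\langle\Delta,dl\rangle\le C(|\Delta|^2+\delta)\,d|l|$. With the Lipschitz bounds on $\sigma$ and $f_t$, Itô's formula yields
$$
d|\Delta|^2\le C_2(|\Delta|^2+\delta)\,dA+dM
$$
for a continuous local martingale $M$. Since $\Delta_0=0$,
$$
e^{-C_2A_t}\big(|\Delta_t|^2+\delta\big)\le\delta+\int_0^te^{-C_2A_s}\,dM_s .
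$$
The right side is a nonnegative local martingale started at $\delta$, so it exceeds $\sqrt\delta$ with probability at most $\sqrt\delta$. Outside this event, $\|\Delta\|_T^2\le\sqrt\delta\,e^{C_2A_T}$. By Step 2, $A_T$ is bounded in probability. So $\|\Delta\|_T$ and $\|U-Y\|_T$ tend to zero in probability.

It follows that the $dB$ and $dt$ integrals in (2.7) tend to zero uniformly in probability, the former because its quadratic variation does. So does $\int O(\delta)\,dk$. Thus (2.7) gives $\|k-l\|_T\to0$ in probability. Finally, (1.2) and Step 2 turn both uniform convergences into convergence in $\|\cdot\|_{T,\alpha}$. ∎

We next check that conditioned Brownian motion fits the proposition. We use Anderson's inequality [4]: if $G$ is a continuous centred Gaussian process on $[0,T]$ and $g$ is a continuous path, then $r\mapsto\mathbf P(\|G+rg\|_T<\delta)$ is even, and nonincreasing for $r\ge0$. Part (ii) below is the inequality of Khatri [10] and Šidák [17].

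**Lemma 2.3.** *Let $u$ be a Brownian motion under a probability $\mathbf P'$, with its natural filtration $(\mathscr F_t)$, and let $\mathbf Q=\mathbf P'(\,\cdot\mid\|u\|_T<\delta)$.*

(i) *On $[0,T]$ we have $u_t=B_t+\int_0^t\beta_s\,ds$, where $B$ is a $\mathbf Q$-Brownian motion and $\beta_t\in\mathbb Ru_t$.*

(ii) *If $J=\int_0^T\langle\phi_s,du_s\rangle$ with deterministic $\phi\in L^2$, and $F\ge0$ is nondecreasing, then $\mathbf E^{\mathbf Q}F(|J|)\le\mathbf E'F(|J|)$.*

*Proof.* (i) For $t<T$ and $|y|<\delta$, let $v(t,y)=\mathbf P'(\|y+u\|_{T-t}<\delta)$. This function is positive, solves the backward heat equation and is smooth. It is invariant under orthogonal transformations of $y$, so $\nabla v(t,y)\in\mathbb Ry$.

By the Markov property, the density of $\mathbf Q$ on $\mathscr F_t$ is
$$
M_t=\mathbf 1_{\{\|u\|_t<\delta\}}\,v(t,u_t)/v(0,0),\qquad t<T.
$$
As a Brownian martingale, $M$ is continuous on $[0,T]$, and it is $\mathbf Q$-almost surely bounded away from zero there. Girsanov's theorem shows that $B=u-\int M^{-1}d\langle u,M\rangle$ is a $\mathbf Q$-Brownian motion. The subtracted process has finite variation on $[0,T]$, and its derivative is $\beta_t=\nabla v(t,u_t)/v(t,u_t)$.

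(ii) We may assume $\phi\ne0$. With $g_t=\mathbf E'[u_tJ]/\mathbf E'[J^2]$, the Gaussian process $G=u-Jg$ is independent of $J$. By Anderson's inequality, $\mathbf P'(\|u\|_T<\delta\mid J)=\pi(|J|)$ for a nonincreasing function $\pi$. A nondecreasing and a nonincreasing function of one random variable are negatively correlated, so
$$
\mathbf E'\big[F(|J|)\pi(|J|)\big]\le\mathbf E'F(|J|)\;\mathbf E'\pi(|J|).
$$
Divide by $\mathbf E'\pi(|J|)=\mathbf P'(\|u\|_T<\delta)$. ∎

We can now prove the first main result. By Remark 2.1, it contains [13, Theorem 2.1].

**Theorem 2.1.** *Assume (A) and (B). For all $h\in\mathcal H$, $T>0$, $\alpha\in[0,\frac12)$ and $\varepsilon>0$,*
$$
\lim_{\delta\downarrow0}\mathbf P\Big(\|X-Z(h)\|_{T,\alpha}+\|K-\psi(h)\|_{T,\alpha}<\varepsilon\ \Big|\ \|w-h\|_T<\delta\Big)=1 .
$$

*Proof.* Put $u=w-h$, $J=\int_0^T\langle\dot h_s,du_s\rangle$ and $\theta=\int_0^T|\dot h_s|^2ds$. By the Cameron–Martin theorem, $u$ is a Brownian motion on $[0,T]$ under $d\mathbf P'=e^{J+\theta/2}d\mathbf P$. Let $\mathbf Q_\delta=\mathbf P'(\,\cdot\mid\|u\|_T<\delta)$.

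Since $\mathbf Q_\delta\ll\mathbf P$, the pair $(X,K)$ is still a solution driven by $w=h+u$ under $\mathbf Q_\delta$. We apply Proposition 2.1 with $(a,c)=(0,1)$, along any sequence $\delta\downarrow0$. Assumption 1 is Lemma 2.3(i). For assumption 2, we have $\|u\|_T<\delta$, and Lemma 2.3(ii), applied to each coordinate of $u_t-u_s$, gives
$$
\mathbf E^{\mathbf Q_\delta}|u_t-u_s|^p\le C_p|t-s|^{p/2},\qquad p\ge2 .
$$
Kolmogorov's criterion then bounds $[u]_{T,\gamma}$ in probability. Consequently $\mathbf Q_\delta(\Gamma)\to0$, where
$$
\Gamma=\big\{\|X-Z(h)\|_{T,\alpha}+\|K-\psi(h)\|_{T,\alpha}\ge\varepsilon\big\}.
$$

It remains to return to $\mathbf P$. Under $\mathbf Q_\delta$ the law of $J$ is symmetric. Hence $\mathbf E^{\mathbf Q_\delta}e^{-J}\ge1$, and Lemma 2.3(ii) gives
$$
\mathbf E^{\mathbf Q_\delta}e^{-2J}=\mathbf E^{\mathbf Q_\delta}\cosh 2J\le\mathbf E'\cosh2J=e^{2\theta}.
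$$
By the Cauchy–Schwarz inequality,
$$
\mathbf P\big(\Gamma\mid\|w-h\|_T<\delta\big)=\frac{\mathbf E^{\mathbf Q_\delta}[\mathbf 1_\Gamma e^{-J}]}{\mathbf E^{\mathbf Q_\delta}[e^{-J}]}\le e^{\theta}\,\mathbf Q_\delta(\Gamma)^{1/2}\to0 .\qquad∎
$$

## 3. The support problem

### 3.1. An adapted approximation and its estimates

Define the moving average
$$
w^n_t=n\int_0^te^{-n(t-s)}w_s\,ds=\int_0^\infty e^{-r}w_{(t-r/n)^+}\,dr .
$$
It is adapted and has $\mathcal C^1$ paths, so $w^n\in\mathcal H$. The first formula gives $\dot w^n=n(w-w^n)$. Hence $u^n=w^n-w$ satisfies
$$
u^n_t=-w_t-\int_0^tn\,u^n_s\,ds. \tag{3.1}
$$
The second formula gives, for $0<\gamma<\frac12$,
$$
\|u^n\|_T\le Cn^{-\gamma}[w]_{T,\gamma},\qquad [u^n]_{T,\gamma}\le2[w]_{T,\gamma}. \tag{3.2}
$$

### 3.2. Support theorem

Step 2 of the proof of Proposition 2.1, with $u=0$, shows that $X$, $K$, $Z(h)$ and $\psi(h)$ belong to $\mathbb W^d_\alpha$. The second main result contains [13, Theorem 3.1].

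**Theorem 3.1.** *Assume (A) and (B), and let $\alpha\in[0,\frac12)$. The support of $\mathbf P\circ X^{-1}$ in $\mathbb W^d_\alpha$ is the closure of $\{Z(h):h\in\mathcal H\}$ in that space. Likewise, the support of the law of $(X,K)$ in $\mathbb W^{2d}_\alpha$ is the closure of $\{(Z(h),\psi(h)):h\in\mathcal H\}$.*

Besides Theorem 2.1, the proof needs only the following convergence.

**Proposition 3.1.** *For every $T>0$ and $\alpha\in[0,\frac12)$,*
$$
\|Z(w^n)-X\|_{T,\alpha}+\|\psi(w^n)-K\|_{T,\alpha}\to0\quad\text{in probability.}
$$

*Proof.* The pair $(Z(w^n),\psi(w^n))$ is adapted and is a solution driven by $w^n=w+u^n$. Apply Proposition 2.1 with $\mathbf Q_n=\mathbf P$, $B^n=w$, $h=0$ and $(a,c)=(1,-1)$. Assumptions 1 and 2 follow from (3.1) and (3.2), respectively. ∎

*Proof of Theorem 3.1.* We give the argument for $X$; for the pair it is identical. The sets $\{f:\|f-y\|_{T,\alpha}<\varepsilon\}$, with $T,\varepsilon>0$, form a base of neighbourhoods of $y$ in $\mathbb W^d_\alpha$.

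Let $h\in\mathcal H$. Each event $\{\|w-h\|_T<\delta\}$ has positive probability, so Theorem 2.1 gives $\mathbf P(\|X-Z(h)\|_{T,\alpha}<\varepsilon)>0$ for all $T$ and $\varepsilon$. Thus the support contains every $Z(h)$. Being closed, it contains their closure.

Conversely, let $y$ lie outside that closure. There are $T$ and $\varepsilon>0$ with $\|y-Z(h)\|_{T,\alpha}\ge2\varepsilon$ for all $h\in\mathcal H$. Proposition 3.1 then gives
$$
\mathbf P\big(\|X-y\|_{T,\alpha}<\varepsilon\big)\le\mathbf P\big(\|X-Z(w^n)\|_{T,\alpha}>\varepsilon\big)\to0 .
$$
So $y$ is not in the support. ∎

**Remark 3.1.** Smooth controls give the same closure for $X$. Given $h\in\mathcal H$, take smooth $h^n$ with $\dot h^n\to\dot h$ in $L^2[0,T]$. Step 2, with $a=0$ and $u=0$, bounds $[Z(h^n)]_{T,\gamma}$ and $|\psi(h^n)|_T$ uniformly in $n$. By (2.1), $\Delta=Z(h^n)-Z(h)$ satisfies
$$
d|\Delta|^2\le C|\Delta|^2\big(d|\psi(h^n)|+d|\psi(h)|+m_t\,dt\big)+|\dot h^n-\dot h|^2dt .
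$$
Gronwall's lemma and (1.2) give $\|\Delta\|_{T,\alpha}\to0$.
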